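# An elementary proof of effective estimates for traces of singular moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** González and Sun gave an explicit bound for the error made when a twisted trace of singular moduli is replaced by a finite exponential sum over CM points. We prove a stronger bound by calculus on the modular surface. The bound comes from an estimate at each point of the fundamental domain. After smoothing, the error solves a wave equation with a small forcing term, and one energy estimate controls it. No Kloosterman sums, forms of half-integral weight or spectral expansions are used.

## 1. Introduction

Write $z=x+iy$ and $q=e(z)=e^{2\pi iz}$. Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, let $\Gamma_\infty$ be its subgroup of translations, and let $\mathcal F$ be the standard fundamental domain. For $m\ge1$, let $j_m=q^{-m}+O(q)$ be the usual polynomial in the modular function $j$. Put
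$$\phi(z)=e(-mz)-e(-m\bar z)=2\sinh(2\pi my)\,e(-mx).$$

Let $Q=[a,b,c]$ run over the positive definite integral binary quadratic forms of discriminant $D<0$. Let $z_Q=(-b+i\sqrt{|D|})/2a$, and let $\omega_Q$ be the order of its stabilizer in $\Gamma$. Set
$$\mathcal R(Y)=\{z:-\tfrac12\le x<\tfrac12,\ y>Y\}.$$
For a $\Gamma$-invariant function $\chi$ on these forms, define $h_\chi=\sum_{z_Q\in\mathcal F}\chi(Q)/\omega_Q$ and
$$\mathcal E_\chi(Y)=\sum_{z_Q\in\mathcal F}\frac{\chi(Q)}{\omega_Q}j_m(z_Q)+24\sigma_1(m)h_\chi-\sum_{z_Q\in\mathcal R(Y)}\chi(Q)\phi(z_Q).$$

The main example is the genus character $\chi_d$, where $D=dd'$ is a product of discriminants and $d$ is fundamental. If $(a,b,c,d)=1$, then $\chi_d(Q)=\left(\frac dn\right)$ for any $n$ prime to $d$ and represented by $Q$. Otherwise $\chi_d(Q)=0$. For $\chi=\chi_d$, the first sum above is the twisted trace $\operatorname{Tr}_d j_m(z_D)$.

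### Previous results

Duke [8] proved the asymptotic formula for $\operatorname{Tr}_1j_1(z_D)$ conjectured by Bruinier, Jenkins and Ono [4]. Andersen and Duke [1, Theorem 2.2] showed that, for $Y\ll1/m$,
$$\mathcal E_{\chi_d}(Y)\ll_\varepsilon m|D|^{1/3}Y^{1/2}\Big(Y^{-1/6}+|D|^{5/36}m^{(1+\theta)/3}\Big)(m|D|/Y)^\varepsilon,$$
where one may take $\theta=7/64$. Their implied constant is not explicit.

The best explicit bound I know of is the main theorem of González and Sun [10, Theorem 1.2]. For $0<\delta\le\frac14$ and $0<Y\le\frac1{2\pi m}$, it states that
$$|\mathcal E_{\chi_d}(Y)|\le C\,|D|^{\frac{13}{12}+\frac\delta2}m^{\frac32}\tau(|D|)\tau(m)\,Y^{\frac13-\delta}\,\zeta^2(1+\delta)\,\ell(\delta)\,|\log\delta|\,\log\frac{2|D|^{1/2}}Y. \tag{1}$$
Here $C=106954$ if $d<0$ and $C=24957m$ if $d>0$. The constant $\ell(\delta)$ is such that the divisor function satisfies $\tau(n)\le\ell(\delta)n^\delta$ for all $n\geq1$.

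Their proof uses an exact formula for the traces and Kohnen's identity to pass to Kloosterman sums of weight $\frac12$. It then makes the method of Goldfeld and Sarnak [9] explicit in Kohnen's plus space. This requires a Weil-type bound, numerical data on Maass forms, the Phragmén–Lindelöf principle and Perron's formula.

*The constant term.* In [1] and [10], the coefficient $h_{\chi_d}$ is written $\delta_dh(D)$, where $\delta_1=1$ and $\delta_d=0$ otherwise. With $h(D)$ the weighted class number $\sum_{z_Q\in\mathcal F}\omega_Q^{-1}$, the two agree unless $d'$ is a square. In that case the printed coefficient must be replaced by $h_{\chi_d}$. Section 5 gives the details.

### New results

**Theorem 1.** *Let $m\ge1$, $0<Y\le\frac1{2\pi m}$ and $z\in\mathcal F$. Then*
$$E(z,Y):=j_m(z)+24\sigma_1(m)-\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ \operatorname{Im}\gamma z>Y}}\phi(\gamma z)$$
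*satisfies*
$$|E(z,Y)|\le5000\,y\,m^{4/3}\,Y^{1/3}\log\frac{3.2}{mY}.$$

Summing over CM points with the triangle inequality gives the following.

**Theorem 2.** *Let $D<0$ be a discriminant, and let $\chi$ be $\Gamma$-invariant with $|\chi|\le1$. For $m\ge1$ and $0<Y\le\frac1{2\pi m}$,*
$$|\mathcal E_\chi(Y)|\le1500\,|D|\,m^{4/3}\,Y^{1/3}\log\frac{3.2}{mY}.$$

Theorem 2 implies (1) for all $D,d,m,Y,\delta$, factor by factor. Indeed $3.2<2\sqrt3\le2|D|^{1/2}$, and each of $\tau(|D|)$, $\tau(m)$, $Y^{-\delta}$, $\zeta(1+\delta)$, $\ell(\delta)$ and $|\log\delta|$ is at least $1$. The constant and all three exponents in (1) are improved. The non-explicit bound of [1] remains stronger in $D$ and $m$.

### Method and credit

We smooth the cutoff $\operatorname{Im}\gamma z>Y$ over a relative width $\eta$. As a function of $z$ and the time $\log(1/Y)$, the smoothed error nearly solves a damped wave equation. An energy estimate shows that its size is about $\sqrt{Y/\eta}$. Removing the smoothing costs about $\eta$, so we take $\eta\approx Y^{1/3}$.

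Beyond calculus and basic reduction theory, the proofs of Theorems 1 and 2 use only the one-variable inequalities of Hardy and Wirtinger and the transformation law of the Eisenstein series $E_2$.

The ingredients have classical sources. The series in Theorem 1 is Niebur's [13]. Bykovskii [6] studied the corresponding exponential sums in weight zero by spectral theory. Duke [8] also subtracts a smoothly truncated Poincaré series from $j_m$, and the mean of $j_m$ is computed as in [2, 8]. The wave equation and its energy come from Lax and Phillips [12]. Treating the horizontal derivative as a forcing term is in the spirit of Burger [5]. Lemma 4 is the classical bound $\lambda_1\ge\frac14$, proved by a variant of the strip argument in [11, Chapter 11]. Step 4 is a form of the Brezis–Gallouet inequality [3]. What is new is to apply the energy estimate directly to the truncation error, so that no exact formula is needed.

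## 2. Two lemmas

Sums and counts over $\gamma$ are always over $\Gamma_\infty\backslash\Gamma$. Recall that $y\ge\sqrt3/2$ on $\mathcal F$, and that
$$\operatorname{Im}\gamma z\le1/y\qquad(\gamma\notin\Gamma_\infty). \tag{2}$$

**Lemma 3.**

(a) *For any $z$ in the upper half-plane and $0<H\le\pi$, at most $\pi/H$ cosets $\gamma$ satisfy $\operatorname{Im}\gamma z\ge H$.*

(b) *For $z\in\mathcal F$, $0<\eta\le1$ and $0<Y\le\eta^2/e$, at most $12y\eta/Y$ cosets satisfy $e^{-\eta}Y\le\operatorname{Im}\gamma z\le Y$.*

*Proof.* Through their bottom rows, the cosets correspond to the pairs $\pm v$ of primitive vectors in the lattice $y^{-1/2}(\mathbb Zz+\mathbb Z)$. This lattice has covolume $1$, and $\operatorname{Im}\gamma z=|v|^{-2}$.

(a) Two independent lattice vectors span a parallelogram of area at least $1$. If both have length at most $H^{-1/2}$, the angle $\vartheta$ between their lines satisfies $\vartheta\ge\sin\vartheta\ge H$. So there are at most $\pi/H$ such lines.

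(b) We count vectors with $\rho_1\le|v|\le\rho_2$, where $\rho_1^2=1/Y$ and $\rho_2^2=e^\eta/Y$. The rectangles of width $y^{-1/2}$ and height $y^{1/2}$ centred at the lattice points tile the plane. Each lies within distance $\sqrt y$ of its centre. Comparing areas, the number of pairs $\pm v$ is at most
$$\frac\pi2\big(\rho_2^2-\rho_1^2+4\rho_2\sqrt y+y\big)\le\frac{\pi\eta}{2Y}\big(2+4\sqrt y+y\big)\le\frac{12y\eta}Y.\qquad\square$$

Let $d\mu=y^{-2}dx\,dy$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathcal F,\mu)$. Write $\nabla$ for the Euclidean gradient, and put
$$\Delta=y^2(\partial_x^2+\partial_y^2),\qquad \|\nabla f\|^2=\int_{\mathcal F}|\nabla f|^2\,dx\,dy,\qquad \mathcal F_U=\mathcal F\cap\{y\le U\}.$$
Unfolding and Lemma 3(a) give, for every $\Gamma$-invariant $g\ge0$,
$$\int_{\mathcal R(H)}g\,d\mu\le\frac\pi H\int_{\mathcal F}g\,d\mu\qquad(0<H\le\pi). \tag{3}$$
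If $f$ is $\Gamma$-invariant, this applies to both $|f|^2$ and $y^2|\nabla f|^2$.

**Lemma 4.** *Let $f$ be smooth and $\Gamma$-invariant, with $\nabla f=O(e^{-y})$ as $y\to\infty$. If $\int_{\mathcal F}f\,d\mu=0$, then $\|f\|\le2\|\nabla f\|$.*

*Proof.* Put $\alpha=\sqrt3/2$, $\beta=1/\alpha$ and $f_0(y)=\int_0^1f(x+iy)\,dx$. Adding a constant to a function of mean zero cannot decrease its norm. So it suffices to prove the inequality under the hypothesis $f_0(\beta)=0$ instead. The inequalities of Wirtinger and Cauchy–Schwarz give
$$\int_0^1|f|^2dx\le|f_0|^2+\frac1{4\pi^2}\int_0^1|f_x|^2dx,\qquad |f_0'|^2\le\int_0^1|f_y|^2dx. \tag{4}$$

Above height $\beta$, Hardy's inequality $\int_\beta^\infty|f_0|^2y^{-2}dy\le4\int_\beta^\infty|f_0'|^2dy$ and (4) give
$$\int_{\mathcal F\setminus\mathcal F_\beta}|f|^2d\mu\le4\int_{\mathcal F\setminus\mathcal F_\beta}|\nabla f|^2dx\,dy.$$

For $\alpha\le y\le\beta$ we have $|f_0(y)|^2\le(\beta-\alpha)\int_\alpha^\beta|f_0'|^2$, and $(\beta-\alpha)\int_\alpha^\beta y^{-2}dy=\frac1{12}$. The rectangle $\Pi=[-\frac12,\frac12]\times[\alpha,\beta]$ contains $\mathcal F_\beta$, and by (2) it lies in $\Gamma\mathcal F_\beta$. Apply (4), and then (3) to $y^2|\nabla f|^2\mathbf 1_{\Gamma\mathcal F_\beta}$. This gives
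$$\int_{\mathcal F_\beta}|f|^2d\mu\le\frac1{12}\int_\Pi|\nabla f|^2dx\,dy\le\frac{\pi}{12\alpha}\int_{\mathcal F_\beta}|\nabla f|^2dx\,dy.$$
Since $\pi/(12\alpha)<4$, adding the two estimates proves the lemma. $\square$

## 3. Proof of Theorem 1

Put $k=2\pi m$, $S(y)=2\sinh ky$ and $A(y)=yS'(y)-S(y)$. Thus $\phi=S(y)e^{-ikx}$ and $S''=k^2S$. The power series show that, for $0\le ky\le1$,
$$0\le S\le3ky,\qquad 0\le A\le(ky)^3,\qquad S^2+(S'/k)^2=4\cosh2ky\le16. \tag{5}$$
For a function $g(y)$ vanishing near $0$, define the $\Gamma$-invariant, locally finite sum
$$P[g](z)=\sum_\gamma g(\operatorname{Im}\gamma z)\,e^{-ik\operatorname{Re}\gamma z}.$$

Fix $0<\eta\le1$, to be chosen in Step 4. Take a smooth $\psi$ that equals $0$ on $(-\infty,-\eta]$ and $1$ on $[0,\infty)$, with
$$0\le\psi'\le2/\eta,\qquad|\psi''|\le8/\eta^2.$$
For example, let $\psi'$ be the convolution of the uniform probability densities on $[-\eta/2,0]$ and $[-\eta/4,0]$ with a smooth probability density supported in $[-\eta/4,0]$.

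For $t\ge0$ put
$$Y_t=e^{-t}/k,\qquad\psi_t(y)=\psi(t+\log ky),\qquad F_t=j_m+24\sigma_1(m)-P[\psi_tS].$$
The function $F_t$ is a smoothed version of $E(\cdot,Y_t)$. Dots denote derivatives in $t$. Note that $\dot\psi_t=y\,\partial_y\psi_t$ is supported in $I_t=[Y_t/e,Y_t]$, where $ky\le e^{-t}\le 1$.

By (2), for $y>e/Y_t$ we have
$$F_t=24\sigma_1(m)+(j_m-q^{-m})+\bar q^{\,m}.$$
So $F_t$ is bounded, $\nabla F_t=O(e^{-2\pi y})$, and $\dot F_t$ and $\Delta F_t$ vanish high in the cusp, locally uniformly in $t$. This justifies the differentiations under the integral sign below. It also shows that Green's formula on $\mathcal F$ has no boundary terms, since the sides cancel in pairs.

### Step 1. $F_t$ has mean zero

Let $U>e/Y_t$. By (2), the function $P[\psi_tS\,\mathbf 1_{y\le U}]$ equals $P[\psi_tS]$ on $\mathcal F_U$ and vanishes on the rest of $\mathcal F$. Unfolding it gives $\int_{\mathcal F_U}P[\psi_tS]\,d\mu=0$, because $\int_0^1e^{-ikx}dx=0$.

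The function
$$E_2^*=1-24\sum_{n\ge1}\sigma_1(n)q^n-\frac3{\pi y}$$
is modular of weight $2$. Hence the form $j_mE_2^*\,dz$ is $\Gamma$-invariant. Its exterior derivative is $-\frac3\pi j_m\,d\mu$. By Stokes' theorem,
$$\int_{\mathcal F_U}j_m\,d\mu=\frac\pi3\int_0^1(j_mE_2^*)(x+iU)\,dx=-\frac\pi3\cdot24\sigma_1(m).$$
Let $U\to\infty$. Since $\mu(\mathcal F)=\pi/3$, we get $\int_{\mathcal F}F_t\,d\mu=0$. Lemma 4 now gives
$$\|F_t\|\le2\|\nabla F_t\|. \tag{6}$$

### Step 2. The wave equation and its data

Since $j_m$ and $\phi$ are harmonic, the product rule gives
$$\Delta F_t=-P\big[(\ddot\psi_t+\dot\psi_t)S+2\dot\psi_tA\big]. \tag{7}$$
Equivalently,
$$\ddot F_t+\dot F_t-\Delta F_t=G_t,\qquad G_t:=2P[\dot\psi_tA]. \tag{8}$$

We bound the forcing term and the initial data without using any cancellation. By Lemma 3(a), each of the sums in (7) and (8) has at most $N_t=\pi e/Y_t$ nonzero terms at any point. So (5) and (7) give
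$$|\Delta F_t|\le N_t\cdot34kY_t/\eta^2\le300k/\eta^2. \tag{9}$$

Put $K=k/\sqrt\eta$. Since $\int\psi'^2\le\max\psi'\le2/\eta$,
$$N_t\int_0^\infty\dot\psi_t^2\,\frac{dy}{y^2}\le\frac{\pi e}{Y_t}\cdot\frac e{Y_t}\cdot\frac2\eta\le(7Ke^t)^2. \tag{10}$$
Cauchy–Schwarz on the sum, followed by unfolding, therefore gives $\|P[\dot\psi_tg]\|\le7Ke^t\max_{I_t}|g|$. By (5),
$$\|\dot F_0\|\le21K,\qquad\|G_t\|\le14Ke^{-2t}. \tag{11}$$

To bound $\|\nabla F_0\|$, observe that $\Delta(\psi_0\phi)=y^2\operatorname{div}V$, where
$$V=y^{-1}\dot\psi_0\,e^{-ikx}\,(iS'/k,\ S),\qquad|V|\le4\dot\psi_0/y.$$
Unfold and integrate by parts over the strip $\Omega=\mathcal R(Y_0/e)$:
$$\|\nabla F_0\|^2=-\langle\Delta F_0,F_0\rangle=\int_\Omega(\operatorname{div}V)\,\overline{F_0}\,dx\,dy=-\int_\Omega V\cdot\nabla\overline{F_0}\,dx\,dy.$$
By (3), $\int_\Omega|\nabla F_0|^2dx\,dy\le N_0\|\nabla F_0\|^2$. So Cauchy–Schwarz and (10) bound the right side by $4\cdot7K\|\nabla F_0\|$. Hence
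$$\|\nabla F_0\|\le28K. \tag{12}$$

### Step 3. The energy estimate

Put $u=e^{t/2}F_t$. Then (8) becomes
$$\ddot u-\Delta u-\tfrac14u=e^{t/2}G_t.$$
Define the energy
$$W(t)=\|\dot u\|^2+\|\nabla u\|^2-\tfrac14\|u\|^2.$$
By (6), $W\ge\|\dot u\|^2$. Green's formula gives
$$\dot W=2\operatorname{Re}\langle e^{t/2}G_t,\dot u\rangle\le2e^{t/2}\|G_t\|\sqrt W.$$
At $t=0$, by (6), (11) and (12),
$$W(0)=\|\dot F_0\|^2+\operatorname{Re}\langle\dot F_0,F_0\rangle+\|\nabla F_0\|^2\le\big(\|\dot F_0\|+\|\nabla F_0\|\big)^2\le(49K)^2.$$
Integrate the derivative of $\sqrt{W+\varepsilon}$ and let $\varepsilon\to0$. This yields
$$\sqrt{W(t)}\le49K+14K\int_0^\infty e^{-3s/2}ds\le60K.$$
Thus $\|\dot u\|\le60K$, and so $\|u\|\le\|F_0\|+60Kt\le56K+60Kt$. Since $\|\nabla u\|\le\sqrt W+\frac12\|u\|$, we conclude that
$$\|\nabla F_t\|\le90K\,(1+t/3)\,e^{-t/2}. \tag{13}$$

### Step 4. A pointwise bound

Given $0<Y\le1/k$, let $T\ge0$ satisfy $Y_T=Y$. Choose
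$$L=1+T/3,\qquad\eta=Le^{-T/3}.$$
Then $\eta\le1$ and $e^{-T}\le\eta^3$. For $F=F_T$, estimate (13) reads
$$\|\nabla F\|\le90k\eta/\sqrt L. \tag{14}$$

Fix $z=x+iy\in\mathcal F$, and let $B$ be the Euclidean disc of radius $\frac13$ about $z$. It has width less than $1$ and lies between the heights $\frac12$ and $\sqrt2\,y$. So (3) gives, for integrals with respect to Euclidean area,
$$\int_B|\nabla F|^2\le2\pi\|\nabla F\|^2,\qquad\int_B|F|^2\le4\pi y^2\|F\|^2. \tag{15}$$

Let $M(r)$ be the mean of $F$ on the Euclidean circle of radius $r$ about $z$. Let $M_B$ be the mean of $F$ on $B$, which is a weighted average of the $M(r)$. Since $M(0)=F(z)$,
$$|F(z)|\le|M_B|+\int_0^{1/3}|M'(r)|\,dr.$$
By Cauchy–Schwarz, (15), (6) and (14),
$$|M_B|\le6y\|F\|\le1080\,yk\eta.$$

Split the integral at $r_0=\frac13e^{-T/2}$. By the divergence theorem, $2\pi rM'(r)$ is the integral of $F_{xx}+F_{yy}$ over the disc of radius $r$. By (9), $|F_{xx}+F_{yy}|\le1200k/\eta^2$ on $B$. Hence $|M'(r)|\le600kr/\eta^2$, and
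$$\int_0^{r_0}|M'|\,dr\le300kr_0^2/\eta^2\le34k\eta.$$
On the other hand, (15) gives $\int_0^{1/3}r|M'|^2dr\le\frac1{2\pi}\int_B|\nabla F|^2\le\|\nabla F\|^2$. By Cauchy–Schwarz, (14) and $T\le3L$,
$$\int_{r_0}^{1/3}|M'|\,dr\le\sqrt{T/2}\,\|\nabla F\|\le111k\eta.$$
Since $y\ge\sqrt3/2$, these three bounds give $|F(z)|\le1250\,yk\eta$.

### Step 5. Removing the smoothing

The sums defining $F(z)$ and $E(z,Y)$ differ only in the terms with $e^{-\eta}Y\le\operatorname{Im}\gamma z\le Y$. By (5), each such term has size at most $3kY$. Since $Y=e^{-T}/k\le\eta^2/e$, Lemma 3(b) shows that there are at most $12y\eta/Y$ of them. Therefore
$$|E(z,Y)|\le(1250+36)\,yk\eta=1286\cdot\frac{(2\pi)^{4/3}}3\,y\,m^{4/3}Y^{1/3}\log\frac{e^3}{2\pi mY}.$$
As $(2\pi)^{4/3}/3<3.87$ and $e^3/(2\pi)<3.2$, Theorem 1 follows. $\square$

## 4. Proof of Theorem 2

Let $z_Q\in\mathcal F$. As $\gamma$ runs over $\Gamma_\infty\backslash\Gamma$, the point $\gamma z_Q$ modulo $1$ runs exactly $\omega_Q$ times over the points $z_{Q'}$ with $Q'$ equivalent to $Q$ and $-\frac12\le\operatorname{Re}z_{Q'}<\frac12$. Hence
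$$\mathcal E_\chi(Y)=\sum_{z_Q\in\mathcal F}\frac{\chi(Q)}{\omega_Q}E(z_Q,Y). \tag{16}$$

If $z_Q\in\mathcal F$, then $a\le\sqrt{|D|/3}$, $-a<b\le a$ and $b\equiv D\pmod2$. So each $a$ occurs for at most $a$ forms, and
$$\sum_{z_Q\in\mathcal F}\operatorname{Im}z_Q\le\sum_{a\le\sqrt{|D|/3}}a\cdot\frac{\sqrt{|D|}}{2a}\le\frac{|D|}{\sqrt{12}}. \tag{17}$$
Insert Theorem 1 into (16), and use (17) and $5000/\sqrt{12}<1500$. This proves Theorem 2, and with it (1). $\square$

## 5. Complements

### The other estimates of González and Sun

**Corollary 5.** *Let $D$, $\chi$ and $m$ be as in Theorem 2.*

(a) *If $0<Y\le10^{-17}|D|^{-4}m^{-5}$, then $|\mathcal E_\chi(Y)|<\frac12$.*

(b) *We have*
$$\Bigg|\sum_{z_Q\in\mathcal F}\frac{\chi(Q)}{\omega_Q}j_m(z_Q)+24\sigma_1(m)h_\chi-\sum_{z_Q\in\mathcal R(1/m)}\chi(Q)e(-mz_Q)\Bigg|\le6000\,m|D|.$$

In [10], the range corresponding to (a) is $Y<10^{-100}|D|^{-11}m^{-13}$ for $d<0$, with $m^{-21}$ in place of $m^{-13}$ for $d>0$. Part (b) implies [10, Theorem 1.3], with the same reading of the constant term.

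*Proof.* (a) Since $\log s\le(12/e)s^{1/12}$, Theorem 2 gives $|\mathcal E_\chi(Y)|\le7500|D|m^{5/4}Y^{1/4}$. This is less than $\frac12$ in the stated range.

(b) Theorem 2 gives $|\mathcal E_\chi(1/k)|\le2440\,m|D|$. By (17), at most $|D|/3$ forms have $z_Q\in\mathcal F$. By Lemma 3(a), each contributes at most $\pi k$ cosets to (16) when $Y=1/k$. Passing to the expression in (b) changes the term of each coset by at most $e^{2\pi}<536$. The total change is at most $536\pi k|D|/3<3530\,m|D|$. $\square$

### The coefficient $h_{\chi_d}$

If $d=1$, then $h_{\chi_d}=h(D)$ by definition.

Suppose that $d\ne1$ and $d'$ is not a square. Then $h_{\chi_d}=0$, by the following standard argument. The forms of content $g$ are the $gQ'$ with $Q'$ primitive of discriminant $D/g^2$, and they all have the same $\omega_Q$. They contribute nothing if $(g,d)>1$. Otherwise $\chi_d(gQ')=\left(\frac dg\right)\chi_d(Q')$, and $\chi_d$ is a character of the class group of discriminant $D/g^2$ (see [7, §3]). Neither $d$ nor $d'$ is a square, so Dirichlet's theorem gives a prime $p\nmid2D$ with $\left(\frac dp\right)=\left(\frac{d'}p\right)=-1$. Since $\left(\frac Dp\right)=1$, some $Q'$ represents $p$. The character is therefore nontrivial and sums to zero.

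In both cases $h_{\chi_d}=\delta_dh(D)$, so (1) is the inequality exactly as printed in [10].

If $d'$ is a square, the printed coefficient needs correcting. For example, when $D=-3$ every form represents $1$, so $\chi_{-3}=\chi_1$. The statements for $d=-3$ and $d=1$ then involve the same sums, and both error bounds tend to zero with $Y$. Their constant terms must therefore agree. In general, letting $Y\to0$ in Theorem 2 shows that $h_{\chi_d}$ is the only coefficient for which (1) can hold for all small $Y$.
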